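\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{Mendescon}{Mendes' Conjecture}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Foliations and bounded geometry]{Foliations and Bounded Geometry:\\ Uniform Anosov structures with prescribed topology and dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Anosov structure on an open manifold is \emph{uniform} if the metric has bounded geometry and the map and its splitting have bounded derivatives. We prove that uniformity places no restriction on homotopy type. For every connected manifold $N$ and all large $k$, the product $N\times\R^k$ carries a uniformly Anosov diffeomorphism whose nonwandering set is a torus with prescribed hyperbolic dynamics. There are also uniformly Anosov time-one maps on $\R^4$ and on $S^2\times\R^4$ with any positive number of fixed points, and Mendes' conjecture in the plane fails even for uniform structures. These results follow from a theorem about pairs of foliations with polynomially bounded holonomy.
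\end{abstract}

\maketitle

\section{Introduction}

Every known Anosov diffeomorphism of a closed manifold is conjugate to an algebraic one. If this is always so, then the universal cover is a Euclidean space, as Smale asked \cite{Smale}, and each lift of the map has a single nonwandering point. Both conclusions are statements about a map of a simply connected open manifold. One would like to know whether hyperbolicity on that manifold is enough to force them. Brin \cite{Brin} obtained a global product structure on the universal cover under a pinching condition on the rates; the general case is open.

On an open manifold the answer depends on what is required of the metric. White \cite{White} found a complete metric on the plane for which a translation is Anosov. Mendes \cite{Mendes} proved that an Anosov diffeomorphism of the plane, with a complete metric, has at most one nonwandering point, and he proposed a classification.

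\begin{Mendescon}
Up to topological conjugacy, the only orientation-preserving Anosov diffeomorphisms of the plane are translations and hyperbolic linear maps.
\end{Mendescon}

Groisman and Nitecki \cite{GN} proved this for time-one maps of flows, and Matsumoto \cite{Matsumoto} disproved it in general. More recently, Li, Rojas and Roma\~na \cite{LRR} determined the affine maps of $\R^n$ that are Anosov for some complete metric, and Ures and Yu \cite{UY} excluded dense periodic points on open surfaces of finite type.

Completeness alone is a weak substitute for compactness. Ben Ovadia and DeWitt \cite{BD} point out that White's metric has unbounded curvature and that the work on Mendes' conjecture makes no use of uniform geometry. They introduce a uniform class, in which the local theory of the compact case (local product structure, shadowing, Markov partitions) is available. We use a stronger form of their condition.

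\begin{definition}
An \textbf{Anosov structure} for a diffeomorphism $f$ of a manifold $M$ is a complete Riemannian metric together with two invariant foliations $\cF^u$, $\cF^s$, whose tangent bundles $E^u$, $E^s$ are complementary and are exponentially contracted by $Df^{-1}$ and $Df$ respectively. It is \textbf{$C^r$-uniform} if
\begin{itemize}
\item the injectivity radius is positive, and
\item the curvature tensor, $Df$, $Df^{-1}$ and the projections onto $E^u$ and $E^s$ are bounded, together with their first $r$ covariant derivatives.
\end{itemize}
We call $f$ \textbf{uniformly Anosov} if it has a $C^r$-uniform Anosov structure for every finite $r$. The metric may depend on $r$.
\end{definition}

A lift of a smooth Anosov diffeomorphism of a closed manifold satisfies all these bounds, except that its splitting is in general only H\"older. Our main result is that they restrict neither the homotopy type of $M$ nor, on a simply connected $M$, the presence of recurrence. Manifolds and maps are $C^\infty$, and manifolds have no boundary.

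\begin{ThmA}
Let $N$ be a connected manifold, compact or not, and let $A\in SL(d,\Z)$ be hyperbolic. For all large $k$ there is a uniformly Anosov diffeomorphism of $N\times\R^k$ whose nonwandering set is a $d$-torus, on which it acts as $A$. If $N$ is a point and $d=2$, any $k\geq14$ will do.
\end{ThmA}

Thus the bounded-geometry form of Smale's question has a negative answer, and Euclidean space itself carries uniformly Anosov maps with infinitely many periodic points. For time-one maps, the class treated in \cite{GN}, we get low dimensions.

\begin{ThmB}
Let $N$ be a connected manifold of positive dimension and let $\ell\geq1$. There is a flow on $TN\times\R^2$ whose time-one map is uniformly Anosov and has exactly $\ell$ nonwandering points. In particular, such flows exist on $\R^4$ and on $S^2\times\R^4$.
\end{ThmB}

So the theorems of Mendes and of Groisman and Nitecki both fail in $\R^4$. In the plane, uniformity does not restore the conjecture.

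\begin{ThmC}
There is an orientation-preserving, uniformly Anosov diffeomorphism of the plane which has no fixed point and is not topologically conjugate to a translation.
\end{ThmC}

The difficulty in all three theorems is uniformity. For instance, the device of \cite{LRR}, which multiplies White's example by a factor carrying an exponentially scaled metric, gives complete Anosov structures on $N\times\R^2$. These have no recurrence, and their geometry degenerates. Our theorems say nothing about closed manifolds, except that a proof of the two conclusions in the first paragraph must use more than simple connectivity, hyperbolicity and bounds on finitely many derivatives.

In Section~\ref{sec:temperate} we reduce uniformity to polynomial estimates. Roughly, $f$ is \emph{temperate} if it is affine on Euclidean leaves and the geometry of its foliations is bounded by powers of two weights, one nondecreasing and one nonincreasing along orbits (Definition~\ref{dfn:temperate}).

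\begin{ThmD}
Every temperate diffeomorphism is uniformly Anosov.
\end{ThmD}

The proof magnifies the unstable direction by a high power of the first weight, and the stable direction by the same power of the second. This only helps hyperbolicity. Wherever the geometry is bad, one of the two directions is magnified so much that a unit box is nearly a metric product. The price is that the rates vary widely from place to place. The use of weights is borrowed from H\"ormander's temperate metrics \cite{Hormander}, and the norm \eqref{eq:norm} is built like a Lyapunov norm in Pesin theory. Polynomial bounds for rectangles appear, as a consequence of the Anosov property, in Hammerlindl's work \cite{Hammerlindl}.

Section~\ref{sec:plane} proves Theorem C. The arrangement of leaves there is modelled on Matsumoto's. Section~\ref{sec:manifolds} proves Theorems A and B by joining a linear model to a neighborhood of the diagonal in $B\times B$, for a suitable manifold $B$. The joining is a weighted form of the deformation to the normal cone.

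\section{Foliations with temperate holonomy}\label{sec:temperate}

In this section we prove Theorem D.

\subsection{Preliminaries}

Let $\cF^u$, $\cF^s$ be smooth transverse foliations of complementary dimensions. Suppose $E^u$ and $E^s$ carry smooth metrics $|\cdot|$ for which every leaf is isometric to a Euclidean space. We identify vectors tangent to the same leaf by parallel transport.

For $a$ in $E^u_z$ or $E^s_z$, let $z+a$ be the endpoint of the straight segment with initial vector $a$. Let $H_a$ be the linear holonomy along this segment, acting on the other bundle. Since leaves are simply connected, holonomy depends only on endpoints.

\begin{definition}\label{dfn:temperate}
A diffeomorphism $f$ preserving such a pair of foliations is \textbf{temperate} if there are constants $\lambda>1$ and $L$, and functions $\rho_\pm\colon M\to[2,\infty)$, with the following properties. Here $\rho=\max(\rho_+,\rho_-)$.
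\begin{enumerate}
\item[(T1)] $f$ is affine on leaves. On $E^u$ we have $\lambda|v|\leq|Df\,v|\leq L|v|$, and the same holds for $f^{-1}$ on $E^s$.
\item[(T2)] $\rho_+\leq\rho_+\circ f\leq L\rho_+$, and $\rho_+(z+a)\leq L\rho_+(z)$ for $a\in E^u_z$ with $|a|\leq1$. The same holds for $\rho_-$, $f^{-1}$ and $E^s$.
\item[(T3)] For each $r$ there is $q$ such that every $z$ is the center of a coordinate ball of radius $\rho(z)^{-q}$ in which: both foliations consist of coordinate planes; the leafwise metrics and their inverses have $C^r$ norm at most $\rho(z)^q$; and $\rho_\pm$ are $\rho(z)^q$-Lipschitz.
\item[(T4)] There is $q$ such that if $R\geq\rho(z)$ and $a$ is in $E^u_z$ or $E^s_z$ with $|a|\leq R$, then
\[
\rho(z+a)\leq R^q,\qquad |H_a^{\pm1}|\leq R^q .
\]
If moreover $z+a=z+b$ for some $b$ in the other bundle with $|b|\leq R^{-q}$, then $a=0$.
\end{enumerate}
\end{definition}

A quantity is \textbf{polynomial in $R$} if it is bounded by a fixed power of $R$. Since $R\geq2$, constants can be absorbed into the exponent. The symbols $\lesssim$ and $\asymp$ involve constants that do not depend on the point.

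\subsection{Long thin boxes}

For $a\in E^u_z$ and $b\in E^s_z$, one of which is small, let $P_z(a,b)$ be the corner opposite $z$ in the foliated rectangle with sides $[z,z+a]$ and $[z,z+b]$. The map $P_z$ sends coordinate planes into leaves. Let $\sG^u(a,b)$ and $\sG^s(a,b)$ be the pullbacks of the leafwise metrics by $P_z$. Then
\begin{equation}\label{eq:cross}
\sG^u(a,0)=I,\qquad \sG^s(0,b)=I .
\end{equation}
We shall use the fact that flat coordinates $\alpha$ for a flat metric with Christoffel symbols $\Gamma$ satisfy
\begin{equation}\label{eq:christoffel}
\partial_i\partial_j\alpha=\sum\nolimits_k\Gamma_{ij}^k\,\partial_k\alpha .
\end{equation}

\begin{lemma}\label{lem:box}
For each $r$ there is $q$ such that, whenever $R\geq\rho(z)$, the map $P_z$ is an embedding on each of the sets
\[
\{|a|\leq R^{-q},\ |b|\leq R\},\qquad \{|a|\leq R,\ |b|\leq R^{-q}\}.
\]
On these sets $\sG^u$, $\sG^s$ and their inverses have $C^r$ norm at most $R^q$, and $\rho_\pm\circ P_z$ are $R^q$-Lipschitz.
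\end{lemma}

\begin{proof}
We treat the first set. Fix $b$ with $|b|\leq R$. By (T4), $\rho$ is polynomial in $R$ along $[z,z+b]$. We can therefore cut this segment into a polynomial number $n$ of pieces, each lying in the middle half of a chart from (T3).

Let $\alpha_i$ be the holonomy along the $i$th piece, written in flat coordinates on the unstable leaves through its endpoints. By (T3) and \eqref{eq:christoffel}, $\alpha_i$ is defined on a ball of radius $R^{-C}$, and its derivatives up to order $r+1$ are polynomial there.

Identify the spaces $E^u$ along the segment by linear holonomy. By (T4) the bounds remain polynomial, and now $\alpha_i(0)=0$ and $D\alpha_i(0)=I$. Let $\varepsilon$ be a small constant. After conjugation by a polynomial dilation, each $\alpha_i$ is within $\varepsilon/n$ of the identity in the $C^{r+1}$ norm on the ball of radius $2$. By the chain rule and induction, $\alpha_n\circ\dots\circ\alpha_1$ is then defined on the unit ball and is within $O(\varepsilon)$ of the identity in that norm.

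Undoing the normalizations, we see that $a\mapsto P_z(a,b)$ is an embedding of a ball of radius $R^{-C}$, for a larger $C$, with polynomial bounds on its derivatives and on those of its inverse. In the chart at $z+b$, the map $P_z$ is the product of this embedding and the flat parametrization of the stable leaf. This gives the estimates.

Suppose $P_z(a,b)=P_z(a',b')$. Then $z+b$ and $z+b'$ are joined by a stable segment of length at most $2R$ and by an unstable segment of length at most $R^{C-q}$, where $C$ does not depend on $q$. For large $q$, (T4) gives $b=b'$. Hence also $a=a'$.
\end{proof}

\subsection{Adapted norms}

Fix $r$, and choose $q\geq1$ which serves in (T4) and in Lemma~\ref{lem:box} with $r+4$ derivatives. If we multiply $\rho_\pm$ by any constant greater than $1$, then (T2) is unchanged, while (T4) and the lemma hold with $q+1$. So we may assume that $\inf\rho_\pm$ is as large as we wish in terms of $q$, $L$, $r$ and $\dim M$.

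Put $\kappa=10q$ and $K=q(\kappa+1)$. For $v\in E^u_z$ define
\begin{equation}\label{eq:norm}
\norm{v}_z=\sup_{b\in E^s_z}\ \frac{\rho_+(z+b)^\kappa\,|H_bv|}{\bigl(1+\rho_-(z)^\kappa|b|\bigr)^K}.
\end{equation}
Define $\norm{\cdot}_z$ on $E^s_z$ by exchanging the two foliations and the two weights. Everything we prove about one norm has a counterpart for the other. Call $b$ \textbf{relevant} if $\rho_-(z)^\kappa|b|\leq\rho(z)$.

\begin{lemma}\label{lem:norm}
Let $v\in E^u_z$.
\begin{enumerate}
\item[(a)] $\norm{v}_z\geq\rho_+(z)^\kappa|v|$, and the supremum may be restricted to relevant $b$. If $|v|=|v'|$, then $\norm{v}_z\leq\rho(z)^{2q}\norm{v'}_z$.
\item[(b)] $\lambda\norm{v}_z\leq\norm{Df\,v}_{f(z)}\lesssim\norm{v}_z$.
\item[(c)] If $b\in E^s_z$ and $|b|\leq\rho_-(z)^{-\kappa}$, then $\norm{H_bv}_{z+b}\asymp\norm{v}_z$.
\item[(d)] If $a\in E^u_z$ and $|a|\leq\rho_+(z)^{-\kappa}$, then $\norm{v}_{z+a}\asymp\norm{v}_z$.
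\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first inequality is the term $b=0$. If $b$ is not relevant, apply (T4) with $R=\rho_-(z)^\kappa|b|$. The corresponding term is at most $R^{q\kappa+q-K}|v|=|v|$, so it can be discarded. If $b$ is relevant, then $|b|\leq\rho(z)$ and $|H_b^{\pm1}|\leq\rho(z)^q$. This gives the last assertion.

(b) Compare the term $b$ at $z$ with the term $Df\,b$ at $f(z)$. By (T1) and (T2), the denominator decreases by a factor in $[1,L^{(\kappa+1)K}]$. The first factor of the numerator increases by a factor in $[1,L^\kappa]$. The second increases by a factor in $[\lambda,L]$, because $Df$ commutes with holonomy.

(c) Both suprema run over the same stable leaf and have the same numerators. The denominators are comparable, by (T2) and the triangle inequality.

(d) Put $z'=z+a$ and $\rho=\rho(z)$. We prove $\norm{v}_z\lesssim\norm{v}_{z'}$ under the weaker assumption $|a|\leq\rho_+(z)^{-\kappa/2}$. By (T2), the hypothesis of (d) implies this assumption at $z'$ as well as at $z$, so (d) will follow. We use Lemma~\ref{lem:box} with $R=\rho$.

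Suppose first that $\rho=\rho_-(z)$. A relevant $b$ has $|b|\leq\rho^{1-\kappa}$. Hence $\rho_+(z+b)\leq\rho_+(z)+1$, and $|H_bv|^2=\sG^u(0,b)(v,v)\leq4|v|^2$. By (T2) and (a),
\[
\norm{v}_z\lesssim\rho_+(z)^\kappa|v|\lesssim\rho_+(z')^\kappa|v|\leq\norm{v}_{z'} .
\]

Suppose next that $\rho=\rho_+(z)$, so that $|a|\leq\rho^{-5q}$. For relevant $b$, write $P_z(a,b)=z'+b'$ with $b'\in E^s_{z'}$. Changing the first argument of $P_z$ from $0$ to $a$ changes $\sG^u$, $\sG^s$ and $\rho_\pm$ by $O(\rho^{-4q})$, while the eigenvalues of $\sG^u$ are at least $\rho^{-q}$. Together with \eqref{eq:cross}, this gives
\[
|b'|\leq2|b|,\quad |H_{b'}v|\geq\tfrac12|H_bv|,\quad \rho_-(z')\leq2\rho_-(z),\quad \rho_+(z'+b')\geq\tfrac12\rho_+(z+b).
\]
So the term $b'$ at $z'$ is at least a constant times the term $b$ at $z$.
\end{proof}

\subsection{A uniform atlas}

For a small constant $\varepsilon$, put
\[
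D_z=\{(a,b):\ \norm{a}_z\leq\varepsilon,\ \norm{b}_z\leq\varepsilon\}.
\]
On $D_z$ we have $|a|\leq\rho_+(z)^{-\kappa}$ and $|b|\leq\rho_-(z)^{-\kappa}$. Thus $D_z$ lies in one of the two sets of Lemma~\ref{lem:box} with $R=\rho=\rho(z)$, and $|a||b|\leq\rho^{-\kappa}$ on $D_z$.

\begin{lemma}\label{lem:jets}
Let $(a,b)\in D_z$ and $w=P_z(a,b)$. Use the norms $\norm{\cdot}_z$ in the source and $\norm{\cdot}_w$ in the target. Then the derivatives of $P_w^{-1}\circ P_z$ at $(a,b)$ up to order $r+3$, and the inverse of its first derivative, are uniformly bounded.
\end{lemma}

\begin{proof}
Near $(a,b)$ the map is a product $\alpha\times\beta$, and by symmetry it suffices to consider $\alpha$.

Write $z'=z+a$ and $w=z'+b'$, so that $D\alpha(a)v=H_{b'}v$. By \eqref{eq:cross} and the bound on mixed derivatives,
\[
|\sG^s(a,tb)-\sG^s(a,0)|\lesssim\rho^q|a||b|\leq\rho^{-9q}\qquad(0\leq t\leq1).
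\]
The eigenvalues of $\sG^s$ are at least $\rho^{-q}$, so $|b'|\leq2|H_ab|$. Parts (a) and (c) of Lemma~\ref{lem:norm}, for the stable norm, now give
\[
\rho_-(z')^\kappa|b'|\leq2\norm{H_ab}_{z'}\lesssim\norm{b}_z\leq\varepsilon .
\]
For small $\varepsilon$ we may therefore apply (c) at $z'$, and then (d), to obtain $\norm{H_{b'}v}_w\asymp\norm{v}_{z'}\asymp\norm{v}_z$. This settles the first derivative and its inverse.

The map $\alpha$ is a system of flat coordinates for $\sG^u(\cdot,b)$. By \eqref{eq:christoffel}, it remains to bound the Christoffel symbols $\Gamma$ of this metric, and their $a$-derivatives up to order $r+1$, in the norm $\norm{\cdot}_z$. They vanish for $b=0$ by \eqref{eq:cross}. So in the norm $|\cdot|$ they are $O(\rho^{2q}|b|)$, by Lemma~\ref{lem:box}.

Each of these tensors has one vector value and at least two vector arguments. By Lemma~\ref{lem:norm}(a), passing to $\norm{\cdot}_z$ multiplies its size by at most $\rho^{2q}\rho_+(z)^{-\kappa}$. The result is
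\[
O\bigl(\rho^{4q}\rho_+(z)^{-\kappa}\rho_-(z)^{-\kappa}\bigr)=O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem D]
Every norm is equivalent to a Euclidean one, with constants depending only on the dimension. Composing $P_z$ with suitable linear maps of $E^u_z$ and $E^s_z$, we get embeddings $\Phi_z\colon\bB(1)\to P_z(D_z)$ of the Euclidean unit ball, with $\Phi_z(0)=z$, whose derivatives at $0$ carry the Euclidean norm to a norm uniformly equivalent to $\norm{\cdot}_z$.

Near a point $w$ of overlap,
\[
\Phi_{z'}^{-1}\Phi_z=(\Phi_w^{-1}\Phi_{z'})^{-1}(\Phi_w^{-1}\Phi_z).
\]
By Lemma~\ref{lem:jets}, all transition maps therefore have uniformly bounded derivatives up to order $r+3$.

Such an atlas yields a metric in the usual way. By the bound on first derivatives, for small $s$ the set $\Phi_w(\bB(s))$ lies between two balls of radius $\asymp s$ in any chart having $w$ in its middle half. Fix a small $s$, and choose a maximal family of points $z_i$ for which the sets $\Phi_{z_i}(\bB(s))$ are disjoint. For some $C$ independent of $s$, the sets $\Phi_{z_i}(\bB(Cs))$ cover $M$. By counting volume in one chart, the cover by the sets $\Phi_{z_i}(\bB(2Cs))$ is uniformly locally finite. Multiply the Euclidean metrics of these charts by a fixed bump function and add them.

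In every chart $\Phi_z$, the resulting metric is uniformly positive and uniformly bounded in $C^{r+2}$. So it is complete, its injectivity radius is positive, and its curvature is bounded with $r$ covariant derivatives. The splitting is constant in each chart. By (T1), $\Phi_{f(z)}^{-1}\circ f\circ\Phi_z$ is linear near $0$, and by Lemma~\ref{lem:norm}(b) this linear map and its inverse are uniformly bounded. This gives the remaining derivative bounds. Finally, the metric is uniformly equivalent to $\norm{\cdot}$ on $E^u$ and on $E^s$, so hyperbolicity also follows from Lemma~\ref{lem:norm}(b).
\end{proof}

\section{The Mendes Conjecture under bounded geometry}\label{sec:plane}

In this section we prove Theorem C. We start from the translation
\[
f(X,Y)=(X+1,Y-1),
\]
with horizontal unstable leaves and vertical stable leaves, and enlarge the plane by attaching half-planes.

\subsection{The surface}

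For $m\geq1$ put $\varepsilon_m=8^{-m}$. Choose a smooth $1$-periodic function $\sigma_m$, with values in $(0,1]$, which equals $|\sin\pi X|$ when $\operatorname{dist}(X,\Z)\geq\varepsilon_m$, is $\asymp\varepsilon_m$ elsewhere, and has $k$th derivative $O(\varepsilon_m^{1-k})$ for $k\geq1$. For $m\leq0$ put $\sigma_m=\sigma_1$.

For integers $i,j$ with $m=-i-j\geq1$, define the \textbf{block}
\[
J_{ij}=[i-\varepsilon_m,i+\varepsilon_m]\times[j-\varepsilon_m,j+\varepsilon_m].
\]
Outside the blocks, set
\[
\sigma(X,Y)=\sigma_{-i-j}(X)\qquad\text{for } |X-i|\leq\tfrac12,\ \ j\leq Y<j+1 .
\]
Inside $J_{ij}$, interpolate between $\sigma_{m+1}(X)$ at the bottom and $\sigma_m(X)$ at the top, using a fixed cutoff function of $(Y-j)/\varepsilon_m$. Let $\chi=1$ outside the blocks. Inside $J_{ij}$, let $\chi$ be $1$ plus a multiple of a rescaled bump function, attaining its maximum $16^m$ on the concentric block of half the size.

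Both $\sigma$ and $\chi$ are smooth and $f$-invariant. Put
\[
h(X,Y)=16^X\chi(X,Y)\,\sigma(X,Y)^{-2}.
\]
Give the unstable leaves the length element $h(X,Y)|dX|$ and the stable leaves $h(Y,X)|dY|$. Then $f$ multiplies these by $16$ and $1/16$. Outside the blocks the first is locally independent of $Y$ and the second of $X$, so there the structure is locally that of the Euclidean plane with its coordinate foliations.

Horizontal lines have infinite length to the right. The line $Y=j\in\Z$ also has infinite length to the left, since it has length $\asymp16^{-j}8^m$ in $J_{ij}$. A line with $j<Y<j+1$ meets only finitely many blocks. It has finite length to the left, since $\sum_{i<0}16^i8^{-i-j}<\infty$.

For $Y$ in a compact subinterval of $(j,j+1)$ and $X$ very negative, the functions
\[
x=\int_{-\infty}^Xh(t,Y)\,dt,\qquad y=\int_{j+1/2}^Y\frac{16^t\,dt}{\sin^2\pi t}
\]
are Euclidean coordinates. As $Y$ runs over $(j,j+1)$, $y$ runs over $\R$. Use these coordinates to attach a Euclidean half-plane $S_j=\{x\leq0\}$. Symmetrically, attach a half-plane $S'_i$ at the lower end of each strip $i<X<i+1$.

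The result is a Hausdorff, simply connected open surface $M$, hence a plane. All leaves are now complete lines, and a stable leaf meets an unstable leaf at most once. The map $f$ extends by linear maps $S_j\to S_{j-1}$ and $S'_i\to S'_{i+1}$. It preserves orientation, satisfies (T1), and has no fixed point.

The points $z_n=(\frac12-n,\frac12)$ converge to a point of $\partial S_0$, while $f^n(z_n)=(\frac12,\frac12-n)$ converges to a point of $\partial S'_0$. No translation has such a sequence. It remains to show that $f$ is temperate.

\subsection{The weights}

Put
\[
\rho_+=2+\frac{16^X}{\sigma(X,Y)},\qquad \rho_-=2+\frac{16^Y}{\sigma(Y,X)} .
\]
Extend these continuously to $S_j$ by $\rho_+=2$ and $\rho_-=2+16^Y/|\sin\pi Y|$, where $Y$ is regarded as a function of $y$. Extend them to $S'_i$ symmetrically.

The map $f$ multiplies $\rho_+-2$ by $16$. Also $|\partial_X\rho_+|\lesssim h$, so $\rho_+$ is Lipschitz along unstable leaves. The same holds for $\rho_-$, with the roles exchanged. This proves (T2).

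\begin{lemma}\label{lem:blocks}
If $R\geq\rho(z)$, and a leaf segment of length at most $R$ starting at $z$ meets $J_{ij}$, then $|i|+|j|\lesssim\log R$.
\end{lemma}

\begin{proof}
Say the segment is unstable, so that it lies at a height $Y$ with $|Y-j|\leq\varepsilon_m$. From $\rho_-(z)\leq R$ we get $16^j\lesssim R$. Since $\rho_+$ is Lipschitz along the segment, $16^i8^m\lesssim R$.

If $z$ lies in an attached half-plane or has $X\leq i+2$, then $\rho_-(z)\gtrsim16^j8^m$. Multiplying by the previous estimate gives $4^m\lesssim R^2$. Otherwise, provided $m\geq2$, the segment crosses the half-size block inside $J_{i+1,j}$. Then $16^{-j}8^m\lesssim R$, and so $8^m\lesssim R^2$.

In either case $m$, $i$ and $j$ are all at most $C\log R$. Since $i+j=-m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
Consider an unstable segment as in (T4). On it $\rho_+\lesssim R$. Outside the blocks, $\rho_-$ and the stable length element are constant along it. If it meets no block, the bounds in (T4) are immediate. If it does, every value of $\rho_-$ or $h(Y,X)$ on the segment is attained in a block that it meets. By Lemma~\ref{lem:blocks} these values lie between $R^{-C}$ and $R^C$. The linear holonomy is a ratio of two values of $h(Y,X)$. Stable segments are symmetric, and the last clause of (T4) holds because leaves meet at most once.

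For (T3), let $R=\rho(z)$. Consider the paths from $z$ made of an unstable segment followed by a stable one, each of length at most $R^{-q}$. If none of them meets a block, they fill a Euclidean square on which $\rho_\pm$ are uniformly Lipschitz, and this is the required chart.

If one of them meets $J_{ij}$, then $|i|+|j|\leq C\log R$ by (T4) and Lemma~\ref{lem:blocks}, with $C$ independent of $q$. On the square $|X-i|,|Y-j|\leq1$, the length elements, their reciprocals and the weights then have derivatives polynomial in $R$. For large $q$ the point $z$ lies in the middle half of this square, and we use the coordinates $(X,Y)$.

So $f$ is temperate, and Theorem D applies.
\end{proof}

\section{Prescribing the topology and the nonwandering set}\label{sec:manifolds}

In this section we prove Theorems A and B by a single construction.

\subsection{The data}

Let $\Lambda$ be a disjoint union of $\ell$ copies of $\bT^d$, on each of which the hyperbolic matrix $A$ acts. We allow $d=0$. Let $m\geq1$ and $n=d+m$. Extend $A$ by the identity to $E=\R^d\times\R^m$ and to $G=\Lambda\times\R^m$.

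Write $E=E^+\oplus E^0\oplus E^-$, where $E^0=\R^m$ and $E^\pm$ are the expanding and contracting subspaces of $A$. Choose an inner product for which this sum is orthogonal and $A^{\pm1}$ strictly expands $E^\pm$. Superscripts denote components; for example, $u^{0-}$ is the component of $u$ in $E^0\oplus E^-$. For $\eta\in G$, we write $\eta^0$ for its $\R^m$ coordinate, and we put $U_t=\{\eta\in G:|\eta^0|<t\}$.

Let $B$ be a connected $n$-manifold.

\begin{lemma}\label{lem:embed}
Suppose $d=0$ or $n\geq2d+2$. Then $U_5$ embeds in a union of $\ell$ disjoint balls of $B$ in such a way that $A|U_5$ extends to a diffeomorphism $g$ of $B$ with compact support in those balls. If $d=0$ we may take $g=\mathrm{id}$.
\end{lemma}

\begin{proof}
Only the case $d>0$, $\ell=1$, $B=\R^n$ needs an argument. By the theorem of Hirsch and Phillips \cite{Phillips}, the derivative gives a bijection from regular homotopy classes of immersions of the open parallelized manifold $G$ into $\R^n$ to homotopy classes of maps $G\to GL(n,\R)$.

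Choose an immersion $\iota$ whose derivative is homotopic to the constant $I$. Since $\det A=1$, the immersion $\iota\circ A$ is regularly homotopic to $\iota$. Since $n\geq2d+2$, general position lets us assume that $\iota$ embeds $\bT^d\times\{0\}$ and that the homotopy is an isotopy there. It is then an isotopy on a thin tube. Extend this isotopy to $\R^n$ with compact support, and rescale $\R^m$.
\end{proof}

We regard $U_5$ as a subset of both $G$ and $B$, and on $G$ we write $g$ for $A$.

Every manifold has a complete metric with positive injectivity radius and with all covariant derivatives of the curvature bounded \cite{Greene,MN}. Let $\mu$ be such a metric on $B$, altered on a compact set so that on $U_4$ it is the flat metric of $G$. That flat metric is also denoted $\mu$.

Let $V\to B$ be a vector bundle with a metric and a compatible connection whose curvature has all covariant derivatives bounded. We require both to be trivial over the balls of Lemma~\ref{lem:embed}, so that $g$ lifts to $V$ by the identity on fibers and preserves the connection. Over $G$, let $V$ be trivial, with the same fiber $V_0$.

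We shall take either $V=0$, or $V$ such that $TB\oplus V$ is trivial. The second choice is possible. A uniformly locally finite cover by normal balls splits into finitely many families of disjoint balls. The cut-off differentials of the coordinates, summed over each family, embed $TB$ in a trivial bundle with uniform bounds. Take the orthogonal complement, and alter its connection on a compact set.

Fix $\lambda>2\sup|Dg^{\pm1}|_\mu$. Choose a compactly supported smooth $\zeta\geq0$ with $\sum_{j\in\Z}\zeta(t-j)=1$. For $x>0$ define metrics on $G$ and on $B$ by
\[
\mu_x=\sum\nolimits_j\zeta(\log_\lambda x-j)\,g^j_*\mu .
\]
Then $g$ is an isometry from $\mu_x$ to $\mu_{\lambda x}$. So the $\mu_x$ have bounded geometry, uniformly in $x$. On $G$ and on $U_4$ they have constant coefficients and agree with $\mu$ on $E^0$. We write $|\cdot|_x$ for their norms.

Finally we choose cutoff functions. Let $\varphi$ be a smooth nonincreasing function of $|\eta^0|$, with values in $[0,1]$, which is positive exactly on $U_1$; extend it by zero to $B$. Let $\chi\colon\R\to[0,1]$ be smooth, vanish exactly on $[3,4]$, and equal $1$ outside $(2,5)$. Put
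\[
\delta(c,\eta)=\chi(c)+(1-\chi(c))\varphi(\eta),
\]
where $\eta\in G$ if $c<4$ and $\eta\in B$ if $c>3$. This function is $g$-invariant.

Let $\beta(c)$ be smooth and nondecreasing, equal to $0$ for $c\leq1$ and to a constant $\beta_0$ for $c\geq2$. We take $\beta_0$ so large that it bounds the $\mu_x$-Hessians of all the functions $\delta(c,\cdot)$, and that $\beta_0^{-1/2}$ is less than $1$ and less than all the injectivity radii.

\subsection{The manifold and the map}

For $(x,y)\in\R^2$, put $c=xy$ if $x,y>0$, and $c=0$ otherwise. The manifold $M$ is the union of two open pieces.

The \textbf{core} consists of the points $(x,y,\theta,p,p',v)$ with
\[
c<1,\quad \theta\in\Lambda,\quad p\in E^0\oplus E^-,\quad p'\in E^+\oplus E^0,\quad v\in V_0 .
\]

The \textbf{arm} consists of the points $(x,y,\eta,w,v)$ with $x,y>0$ and
\[
Q:=\delta(c,\eta)\,\delta(c,\xi)-\beta(c)|w|_x^2>0 .
\]
Here $\eta\in G$ if $c<4$ and $\eta\in B$ if $c>3$, the vector $w$ is tangent at $\eta$, the point $\xi=\exp_\eta w$ is defined using $\mu_x$, and $v\in V_\xi$. For $3<c<4$, the condition $Q>0$ forces $\eta\in U_1$ and $|w|_x<1$, so the two descriptions agree. We write $w'\in T_\xi$ for the initial vector of the reversed geodesic.

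For $0<c<1$ we have $Q=1$. There we identify the two pieces by
\begin{equation}\label{eq:glue}
\xi=\theta+\frac px,\qquad \eta=\theta+\frac{p'}y,\qquad w=\frac px-\frac{p'}y .
\end{equation}
This is a diffeomorphism, with inverse determined by $p=x(w^{0-}+\eta^0)$ and $p'=y(\eta^0-w^+)$. The space $M$ is Hausdorff, because $c$ is continuous and each of $\{c<1\}$, $\{0<c<4\}$, $\{c>3\}$ is Hausdorff.

Define $f$ on the core and on the arm by
\begin{align*}
f(x,y,\theta,p,p',v)&=(\lambda x,\ y/\lambda,\ A\theta,\ \lambda Ap,\ \lambda^{-1}Ap',\ \lambda v),\\
f(x,y,\eta,w,v)&=(\lambda x,\ y/\lambda,\ g\eta,\ Dg\,w,\ \lambda v).
\end{align*}
These formulas agree under \eqref{eq:glue}. The map $f$ preserves $c$ and $Q$, and sends $\xi$ to $g\xi$.

A nonwandering point must have $x=y=0$, so it lies in the core, which is invariant. There $f$ expands $p$ and $v$ and contracts $p'$, so these vanish too. Since $A$ has dense periodic points, \emph{the nonwandering set of $f$ is $\Lambda$}.

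Lifting $\theta$ locally to $E^+\oplus E^-$, we have the following local coordinates:
\begin{equation}\label{eq:coords}
\begin{array}{lll}
\text{core:}&(x,\ \theta^+,\ p+x\theta^-,\ v)&(y,\ \theta^-,\ p'+y\theta^+)\\[2pt]
\text{arm:}&(x,\ \xi,\ v)&(y,\ \eta).
\end{array}
\end{equation}
Let $\cF^s$ be defined by holding the left group constant, and $\cF^u$ by holding the right group constant. By \eqref{eq:glue} the definitions agree on the overlap. Both foliations are $f$-invariant.

In the arm, put $u=w/Q$ and $u'=w'/Q$. Let $\Pi v\in V_\eta$ be the parallel transport of $v$ along the geodesic from $\xi$ to $\eta$.

\begin{lemma}\label{lem:star}
Fix $x,y,\eta$ with $\delta_0=\delta(c,\eta)>0$. Then $w\mapsto u$ is a diffeomorphism from $\{Q>0\}$ onto the tangent space at $\eta$. Its Jacobian is at least $\delta_0^2$, and
\begin{equation}\label{eq:Q}
1/Q\lesssim(1+|u|_x)/\delta_0^2 .
\end{equation}
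The same holds for $w'\mapsto u'$ when $x,y,\xi$ are fixed.
\end{lemma}

\begin{proof}
Along a ray in the tangent space, with $s=|w|_x$, we have $Q(s)=\delta_0\delta(s)-\beta s^2$. Here $|\delta''|\leq\beta$, since $\delta\equiv1$ when $c\leq2$. By Taylor's formula and $\delta_0\leq1$,
\[
Q-sQ'=\delta_0\bigl(\delta(s)-s\delta'(s)\bigr)+\beta s^2\geq\delta_0^2 .
\]
Thus $Q/s$ is strictly decreasing, and $\{Q>0\}$ is star-shaped. If $\beta>0$, then $Q$ vanishes at a finite $s$; if $\beta=0$, then $Q\equiv1$. In both cases $s/Q$ increases from $0$ to $\infty$. The Jacobian is $Q^{-n-1}(Q-sQ')$, and $Q\leq1$.

For a suitable constant $C$, if $s\leq\delta_0/C$ then $Q\geq\delta_0^2/2$. Otherwise $1/Q=|u|_x/s\leq C|u|_x/\delta_0$. This proves \eqref{eq:Q}.
\end{proof}

\begin{prop}\label{prop:type}
$M$ is diffeomorphic to the product of $\R^2$ and the total space of $TB\oplus V$.
\end{prop}

\begin{proof}
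By sliding along the lines $x-y=\mathrm{const}$, we get a diffeomorphism from the plane region $\{c<1\}$ onto $\{0<c<1\}$ which is the identity where $c\geq\frac12$. Applied in the core, it shows that $M$ is diffeomorphic to the arm.

By Lemma~\ref{lem:star}, the coordinates $(x,c,\eta;u,\Pi v)$ identify the arm with a vector bundle over $(0,\infty)\times Z$, where $Z=\{(c,\eta):c>0,\ \delta(c,\eta)>0\}$. Over $c=5$ this bundle is $TB\oplus V$. So it suffices to find a diffeomorphism $Z\to\R\times B$ which takes $\{5\}\times B$ to $\{0\}\times B$ by the identity of $B$.

For each $c<4$, the map $\eta^0\mapsto\eta^0/\delta(c,\eta)$ takes the slice of $Z$ diffeomorphically onto $G$. Follow it by the inverse of $\eta^0\mapsto\eta^0/\varphi(\eta)$. The composition is the identity for $c\geq3$, and it identifies $Z$ with
\[
Z'=\bigl((0,\infty)\times U_1\bigr)\cup\bigl((4,\infty)\times B\bigr)\subset\R\times B .
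\]
Take a bounded smooth $\vartheta\geq0$ which is positive exactly on $Z'$. The flow of $\vartheta\,\partial_c$ on $Z'$ is complete and has $\{5\}\times B$ as a global cross section. This gives the diffeomorphism.
\end{proof}

\subsection{Euclidean leaves and weights}

Choose a smooth $\psi\colon(0,\infty)\to(0,2]$ with $\psi(c)=c$ for $c\leq1$, $\psi\geq1$ on $[1,2]$, and $\psi=1$ for $c\geq2$. Choose a smooth function $\varphi_1$ of $|\eta^0|$, with values in $[0,1]$, equal to $1$ on $U_1$ and supported in $U_2$. Put $\tau=1$ where $c<4$, and $\tau=\varphi_1(\eta)$ where $c>3$. This is consistent, $f$-invariant, and constant on unstable leaves.

At points of the arm where $\tau>0$, the vector $u$ lies in $E$, and we put
\[
\hat p=\frac{\psi(c)}{y}\bigl(u^{0-}+\eta^0\bigr).
\]
Give the unstable leaves in the arm the metric
\begin{equation}\label{eq:leafmetric}
\frac{dx^2}{\delta(c,\eta)^4}+\tau\bigl(|du^+|^2+|d\hat p|^2\bigr)+(1-\tau)\frac{|du|_\mu^2}{y^2}+|d(\Pi v)|^2 .
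\end{equation}
The differentials are taken along the leaf. Since $y$ and $\eta$ are constant there, $u$ and $\Pi v$ take values in fixed vector spaces.

For $0<c<1$ we have $\hat p=p$ and $du^+=d\theta^+$. So \eqref{eq:leafmetric} extends over the core as
\[
dx^2+|d\theta^+|^2+|dp|^2+|dv|^2 .
\]
Define a weight by
\begin{equation}\label{eq:weight}
\rho_+^2=4+\frac{x^2}{\delta(c,\eta)^2}+\tau|\hat p|^2+(1-\tau)\frac{|u|_\mu^2}{y^2}+|v|^2
\end{equation}
in the arm, and by $\rho_+^2=4+x^2+|p|^2+|v|^2$ in the core.

The stable metric and $\rho_-$ are given by the same formulas, with the terms in $v$ omitted, after the exchanges
\[
x\leftrightarrow y,\qquad \eta\leftrightarrow\xi,\qquad u\leftrightarrow u',\qquad p\leftrightarrow p',\qquad E^+\leftrightarrow E^- .
\]
The metrics $\mu_x$ are not changed in this exchange. We write $\tau'$ and $\hat p'$ for the counterparts of $\tau$ and $\hat p$.

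\begin{lemma}\label{lem:T12}
All leaves are Euclidean spaces, and \textup{(T1)} and \textup{(T2)} hold.
\end{lemma}

\begin{proof}
We treat unstable leaves; the stable case is symmetric. A leaf with $y\leq0$ lies in the core. It is an orbit of a free action by translations in $(x,\theta^+,p,v)$, since $E^+\cap\Z^d=0$, and so it is Euclidean.

A leaf with $y>0$ is determined by $y$, by $\eta$, and by the interval over which $x$ ranges. By Lemma~\ref{lem:star}, this interval is
\begin{itemize}
\item all of $\R$, if $\eta\in U_1$;
\item $(-\infty,3/y)$, if $\eta\in G\setminus U_1$;
\item $(4/y,\infty)$, if $\eta\in B\setminus U_1$.
\end{itemize}
At a finite endpoint the smooth function $\delta$ vanishes. So $X=\int dx/\delta^2$, where $\delta=1$ in the core, maps the interval onto $\R$.

If $\eta\in U_1$ or $\eta\in G\setminus U_1$, then $(X,u^+,\hat p,\Pi v)$ is a diffeomorphism from the leaf onto a vector space, again by Lemma~\ref{lem:star}. Here $u^+$ and $\hat p$ are continued into the core as $-p'^+/y$ and $p$. If $\eta\in B\setminus U_1$, then $\psi=1$ on the leaf, and we use $(X,u,\Pi v)$. In these coordinates \eqref{eq:leafmetric} has constant coefficients, so the leaf is Euclidean.

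The map $f$ multiplies $dX$ and $\Pi v$ by $\lambda$. It acts on $u^+$ by $A$, on $\hat p$ by $\lambda A$, and on $u/y$ by $\lambda Dg$. Each of these is an expansion, with uniform upper and lower bounds. This gives (T1), for some constant greater than $1$, and the first part of (T2).

Along a leaf,
\[
d(x/\delta)=(\delta-c\,\partial_c\delta)\,dX,
\]
and the coefficient is bounded. The last three terms of \eqref{eq:weight} are squared norms of affine functions on the leaf, whose differentials are dominated by \eqref{eq:leafmetric}. So $\rho_+$ is Lipschitz along unstable leaves, which completes (T2).
\end{proof}

\subsection{Polynomial bounds}

We measure the size of a point by
\[
\nu=\begin{cases}
2+|x|+|y|+|v|+|p|+|p'|, & c<\frac12,\\
2+x+y+|v|+|\eta^0|+|w|_\mu+1/Q, & c\geq\frac12 ,
\end{cases}
\]
omitting $|\eta^0|$ when $c>3$.

For $c\geq\frac12$ we have $1/x\leq2y$ and $1/y\leq2x$. The metric $\mu_x$, its exponential map and $\Pi$ are obtained from those with $x\in[1,\lambda]$ by applying $g^j$, where $|j|\lesssim\log(2+x+y)$. Each derivative of $g^j$ grows at most exponentially in $|j|$. Hence these objects, and the inverses of $\mu_x$ and of its exponential map, have derivatives polynomial in $2+x+y$, in $\mu$-normal coordinates and radially parallel frames for $V$.

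\begin{lemma}\label{lem:size}
Each of $\rho$ and $\nu$ is polynomial in the other.
\end{lemma}

\begin{proof}
This is clear for $c<\frac12$, so let $c\geq\frac12$. Since $\delta(c,\eta)$ and $\delta(c,\xi)$ are at least $Q$, the weight $\rho$ is polynomial in $\nu$.

Conversely, $x$, $y$, $|v|$ and $1/\delta(c,\eta)$ are polynomial in $\rho$. By \eqref{eq:Q} and $|w|\leq|u|$, it suffices to bound $u$ and, for $c\leq3$, also $\eta^0$.

If $\tau\leq\frac12$ or $\tau'\leq\frac12$, then $c>3$, and \eqref{eq:weight} or its counterpart bounds $u$ or $u'$. These two vectors have the same $\mu_x$-length.

Otherwise the geodesic from $\eta$ to $\xi$ lies in $G$ or in $U_4$. Then $u'=-u$ and $\xi^0=\eta^0+Qu^0$. The bounds on $\hat p$ and $\hat p'$ give polynomial bounds on
\[
u^-,\qquad u^+,\qquad \eta^0+u^0,\qquad \eta^0-(1-Q)u^0 .
\]
The difference of the last two is $(2-Q)u^0$, and $Q\leq1$. So $u$ and $\eta^0$ are polynomial in $\rho$.
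\end{proof}

\begin{prop}\label{prop:temperate}
The diffeomorphism $f$ is temperate.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:T12}, only (T3) and (T4) remain. By Lemma~\ref{lem:size} we may use $\nu$ in place of $\rho$.

\emph{Charts.} At a point with $c<\frac12$, use the core coordinates in \eqref{eq:coords}. In these the leafwise metrics, their inverses and $\rho_\pm^2$ are polynomials.

At a point with $c\geq\frac12$, use the arm coordinates, with $\mu$-normal coordinates for $\xi$ and $\eta$ and a radially parallel frame for $V$. The derivatives of $Q$ are polynomial in $\nu$, and $Q\geq1/\nu$. So a ball of radius $\nu^{-C}$ lies in $M$, and $Q\geq1/(2\nu)$ on it. Every ingredient of \eqref{eq:leafmetric} and \eqref{eq:weight} then has derivatives polynomial in $\nu$ on this ball. The same is true of the inverse metrics, because the flat coordinates are triangular in $(x,w,v)$ and Lemma~\ref{lem:star} bounds the Jacobian of $w\mapsto u$ from below. This proves (T3).

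\emph{Size along a segment.} Consider an unstable segment of length at most $R$, starting at $z$, with $\rho(z)\leq R$. Stable segments are treated symmetrically. Along the segment $y$ is constant and $\rho_+\lesssim R$. If the segment stays in $\{c<\frac12\}$, then $p'$ changes by at most $|y|R$, so $\nu$ stays polynomial in $R$.

Otherwise $1/y\leq2x$ somewhere on the segment, so $1/y$ is polynomial. Then $\eta^0$, where it is defined, and the flat coordinates other than $X$ in Lemma~\ref{lem:T12} are polynomial at $z$. For $z$ in the core this follows from $p'=y(\eta^0-u^+)$. They therefore remain polynomial along the segment. Where $c<\frac12$, the same formula bounds $p'$. Where $c\geq\frac12$, we recover a polynomial bound for $u$ from the flat coordinates, and one for $1/Q$ from \eqref{eq:Q}. So $\nu$ is polynomial along the whole segment.

\emph{Holonomy.} The coordinate $x$ is monotone along the segment. So the segment splits into at most two pieces, one in $\{c\leq\frac12\}$ and one in $\{c\geq\frac12\}$. On each piece, holonomy is the identity in the right-hand coordinates of \eqref{eq:coords}. In the core we use a continuous lift of $\theta$, which moves by at most $R$. The norm $|\cdot|$ on $E^s$ is comparable to the coordinate norm up to polynomial factors, as in the proof of (T3). Hence the linear holonomy and its inverse are polynomial.

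\emph{Short loops.} Suppose $z$ and $z'$ are joined by an unstable segment of length $l^u$ and a stable segment of length $l^s$. Assume $l^s\leq R$ and $l^u\leq R^{-q}$, with $R\geq\rho(z)$; the opposite case is symmetric. The two points have the same $x$ and the same $y$.

If $c\geq2$, they also have the same $\xi$, $\eta$ and $v$. Since $|w|_x$ is below the injectivity radius, $z=z'$.

If $c<2$, then $x$ and $y$ are constant along both segments. The coordinates $(\theta,p,p')$ are available there, through \eqref{eq:glue} if $c\geq1$, and the leaves are given by the first line of \eqref{eq:coords}. Along the unstable segment $\theta$ moves by some $a\in E^+$, and along the stable one by some $b\in E^-$. By the bounds already proved, $|a|\leq R^Cl^u$ and $|b|\leq R^Cl^s$. Also $a-b\in\Z^d$.

Choose $j\asymp\log R$ so that $A^jb$ is shorter than half the shortest nonzero vector of $\Z^d$. For large $q$, so is $A^ja$. Then $A^j(a-b)=0$, and hence $a=b=0$. So $z$ and $z'$ have the same $\theta$. The unstable segment now shows that they have the same $p'$, and the stable one that they have the same $p$ and $v$. Thus $z=z'$, and (T4) is proved.
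\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\ell=1$ and $B=N\times\R^j$, with $n=\dim B\geq2d+2$. Choose $V$ so that $TB\oplus V$ is trivial. By Proposition~\ref{prop:type}, $M$ is diffeomorphic to $N\times\R^k$ with $k=j+2+n+\operatorname{rank}V$. Adding trivial summands to $V$ gives every larger $k$. The nonwandering set of $f$ is $\Lambda=\bT^d$, on which $f$ acts as $A$. By Proposition~\ref{prop:temperate} and Theorem D, $f$ is uniformly Anosov. For $N$ a point and $d=2$, the choice $B=\R^6$, $V=0$ gives $M\cong\R^{14}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $d=0$, $B=N$, $g=\mathrm{id}$ and $V=0$. Then $M\cong TN\times\R^2$, and $\Lambda$ consists of $\ell$ points. Now $\mu_x=\mu$ for all $x$, so $f$ is the time-one map of the flow which multiplies $x$ and $p$ by $\lambda^t$, multiplies $y$ and $p'$ by $\lambda^{-t}$, and fixes $\theta$, $\eta$ and $w$. As before, $f$ is uniformly Anosov. The choices $N=\R$ and $N=S^2$ give $\R^4$ and $TS^2\times\R^2\cong S^2\times\R^4$.
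\end{proof}

\end{document}
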